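\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CV{{\mathcal V}}
\def\CP{{\mathcal P}}
\def\CC{{\mathcal C}}
\def\cX{{\mathcal X}}
\def\W{{\mathcal W}}
\def\bT{{\mathbf T}}
\def\supp{\operatorname{supp}}
\newcommand{\wh}{\widehat}
\newcommand{\ha}{{\wh a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The localization principle on the ball and the sphere]
{The localization principle for orthogonal polynomials on the ball and the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Orthogonal polynomials are considered on the unit ball for the weights
$h(x)(1-|x|^2)^{\mu-1/2}$, $\mu\ge0$, and on the unit sphere for the
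weights $h$, where $h$ is positive and H\"older continuous.
The smoothed orthogonal projectors are shown to have almost exponentially
localized kernels whenever $h\in C^\infty$. Conversely, such localization
forces $h$ to be $C^\infty$ on the sphere and in the open ball.
For smooth $h$ the method also gives a multivariate Szeg\H{o} formula,
a transplantation theorem for $L^p$ multipliers, and tight needlet frames.
\end{abstract}

\maketitle

\section{Introduction}

Much of harmonic analysis and approximation on the ball and the sphere rests
on one fact: when the coefficients of a classical orthogonal projector are
smoothed out, its kernel decays faster than any power away from the diagonal.
Needlet frames and the decomposition of Besov and Triebel--Lizorkin spaces
are built on it. Petrushev and Xu \cite{PX} proved this fact for the
classical weights on the ball. They also proposed, under the name
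{\em localization principle}, that it holds for all ``natural'' orthogonal
systems. Our goal is to find out which weights on the ball and the sphere
are natural in this sense.

Let $d\ge2$. Throughout, $(\Omega,\omega)$ is either the unit sphere
$S^d\subset\RR^{d+1}$ with its surface measure, or the closed unit ball
$B^d\subset\RR^d$ with
$$
d\omega=W_\mu(x)\,dx,\qquad W_\mu(x):=(1-|x|^2)^{\mu-1/2},\quad\mu\ge0.
$$
On the sphere $d(x,y)$ is the geodesic distance and $\W(n;x):=1$.
On the ball $d(x,y)$ is the geodesic distance between the lifts
$x':=(x,\sqrt{1-|x|^2})$ and $y'$ in $S^d$, and
$$
\W(n;x):=\big(\sqrt{1-|x|^2}+n^{-1}\big)^{2\mu}.
$$
Let $\Pi_n$ be the space of polynomials of degree at most $n$ on $\Omega$.
For a positive continuous function $h$ on $\Omega$ we have
$$
L^2(\Omega,h\omega)=\bigoplus_{n=0}^\infty\CV_n^h,
$$
where $\CV_n^h$ is the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n$.
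Denote by $P_n^h$ the orthogonal projector onto $\CV_n^h$ and by
$P_n^h(x,y)$ its kernel with respect to $h\omega$. The superscript is dropped
when $h=1$. For a smooth cutoff $\ha$ (see Definition~\ref{def:adm}) put
\begin{equation}\label{def.L}
L_n^h(x,y):=\sum_{j=0}^\infty\ha\Big(\frac jn\Big)P_j^h(x,y).
\end{equation}
The localization principle for $h\omega$ is the assertion that for every $k>0$
\begin{equation}\label{loc}
|L_n^h(x,y)|\le c_k\frac{n^d}
{\sqrt{\W(n;x)}\sqrt{\W(n;y)}\,(1+n\,d(x,y))^k},
\qquad x,y\in\Omega,\ n\ge1.
\end{equation}

Our main result has two halves. {\em If $h\in C^\infty(\Omega)$ is positive,
then \eqref{loc} holds} (Theorem~\ref{thm:main}).
{\em If $h$ is positive and H\"older continuous and \eqref{loc} holds, then
$h$ is $C^\infty$ on the sphere, respectively in the open ball}
(Theorem~\ref{thm:converse}). Thus, among positive H\"older weights on the
sphere, the principle characterizes the $C^\infty$ ones. On the ball we
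obtain the same characterization except at the boundary, where we do not
know the exact condition. In particular, the principle can fail for weights
of any finite smoothness.

The first half comes from a structure theorem (Theorem~\ref{thm:B}):
there is an invertible operator $B$ with $B\CV_n=\CV_n^h$ for all $n$, such
that both $B$ and $B^{-1}$ behave like singular integrals. It plays the role
of the Szeg\H{o} function. Two further results follow from this circle of ideas.
Every multiplier has equivalent $L^p$ norms, $1<p<\infty$, for the expansions
attached to $\omega$ and to $h\omega$ (Theorem~\ref{thm:trans}).
Also, up to an error $O(1/n)$ in $L^2$, the orthonormal polynomials of
degree $n$ for $h\omega$ are obtained from the classical ones by applying
$e^{-Z}$, where
\begin{equation}\label{def.Z}
Zf:=\tfrac12P_n(f\log h)+\sum_{j<n}P_j(f\log h),\qquad f\in\CV_n
\end{equation}
(Theorem~\ref{thm:Szego}). For the analytic polynomials on the unit circle
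the same recipe gives the classical formula of Szeg\H{o} \cite{Sz}.

For $h=1$, estimate \eqref{loc} is due to \cite{BD,NPW} on the sphere and to
\cite{PX} on the ball. It was later sharpened and carried over to the simplex
\cite{IPX} and to conic domains \cite{X21}; see \cite{IPX} also for its failure
on product domains. Another approach goes through heat kernels \cite{CKP,KPX}.
These proofs use either a closed formula for $P_n(x,y)$ or a differential
operator that has the spaces $\CV_n$ as eigenspaces. Neither is available for
a general $h$. The results we know for general multivariate weights are of a
different kind. They describe Christoffel functions and scaling limits of
reproducing kernels at distances $O(1/n)$ \cite{KL,Hu}, or give polynomial
inequalities and fast decreasing polynomials that are not tied to the spaces
$\CV_n^h$ \cite{Dai,DP}. To our knowledge \eqref{loc} has not been established
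for general smooth $h$ on either domain, and no converse is known.

Several of our tools have well-known origins. Averaging over a periodic flow
is the method of Weinstein \cite{We}, and it underlies the Szeg\H{o} theorems
for determinants on Zoll manifolds \cite{GO}. The construction of $B$ is an
operator-valued Wiener--Hopf factorization in the spirit of \cite{Ba,GF}.
The control of inverses through commutators goes back to Beals \cite{Be} and
Jaffard \cite{Ja}. What makes the ball accessible, in spite of the singular
weight and the geodesics that graze the boundary, is that we commute only
with polynomials, of all degrees, and never use symbols.

The material is arranged in the following way.
In \S\ref{Classical} we collect what is needed about the classical weights.
In \S\ref{Pseudo} we introduce an algebra of pseudolocal operators.
In \S\ref{Smooth} we prove \eqref{loc} for smooth weights, and in
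\S\ref{Converse} we prove the converse.
In \S\ref{Szego} we derive the transplantation theorem and the Szeg\H{o} formula,
and in \S\ref{Frame} we construct needlets.
Two technical proofs are placed in the appendix, \S\ref{appendix}.

The letters $c,c_1,\dots$ stand for positive constants that do not depend on
degrees or points, and $O(n^{-\infty})$ means $O(n^{-k})$ for every $k$.
Unless stated otherwise, inner products, norms and adjoints refer to
$L^2(\Omega,\omega)$. A function is identified with the operator of
multiplication by it.

\section{Localized polynomial kernels for the classical weights}\label{Classical}

For a function $F$ on the nonnegative integers we write
$$
F(N):=\sum_nF(n)P_n,\qquad F(N_h):=\sum_nF(n)P_n^h.
$$
Thus $N$ is the degree operator, and $L_n^h(x,y)$ is the kernel of
$\ha(N_h/n)h^{-1}$ with respect to $\omega$. We also put
$S_n^h:=P_0^h+\dots+P_n^h$ and denote its kernel by $K_n^h(x,y)$.
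The cutoffs are those of \cite{PX}.

\begin{defn}\label{def:adm}
A nonnegative $\ha\in C^\infty[0,\infty)$ is admissible of type {\rm(a)} if
$\ha\le1$, $\ha=1$ on $[0,1]$ and $\supp\ha\subset[0,2]$.
It is admissible of type {\rm(b)} if $\supp\ha\subset[1/2,2]$.
\end{defn}

\begin{thm}\label{thm:PX}\cite[Theorems 3.2 and 4.2]{PX}
If $h=1$ and $\ha$ is admissible, then \eqref{loc} holds for every $k>0$.
\end{thm}

By \cite[Lemma 4.6]{PX} (or directly, on the sphere), any kernel $K$ that
obeys the bounds \eqref{loc} satisfies
\begin{equation}\label{Schur}
\int_\Omega\big(|K(x,y)|+|K(y,x)|\big)(1+n\,d(x,y))^k\,d\omega(y)\le c_k .
\end{equation}
Theorem~\ref{thm:PX} on the diagonal, together with
\cite[Proposition 5.9]{PX}, gives
\begin{equation}\label{Chris}
c_1n^d/\W(n;x)\le K_n(x,x)\le c_2n^d/\W(n;x).
\end{equation}

The distance $d(\cdot,\cdot)$ can be read off from polynomials. This is a form
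of the known description of the Dubiner distance on $\Omega$ \cite{BLW}.
A proof is included in the appendix.

\begin{lem}\label{lem:dist}
{\rm(i)} If $p\in\Pi_m$, then $|p(x)-p(y)|\le m\,d(x,y)\|p\|_\infty$.

{\rm(ii)} If $x\ne y$ and $m=\lceil2\pi/d(x,y)\rceil$, then there is a real
$p\in\Pi_m$ with $\|p\|_\infty\le1$ and $|p(x)-p(y)|\ge1/4$.
\end{lem}

Multiplication by $p\in\Pi_m$ maps $\CV_n$ into
$\bigoplus_{|j-n|\le m}\CV_j$. Since $\omega$ is centrally symmetric, the
elements of $\CV_n$ have the parity of $n$. Hence
\begin{equation}\label{three}
x_i\CV_n\subset\CV_{n-1}\oplus\CV_{n+1}.
\end{equation}
Finally (see \cite{DX}), the operator $D:=N(N+2\lambda)$ is a differential
operator. Here $2\lambda=d-1$ on the sphere and $2\lambda=2\mu+d-1$ on the ball.
In a chart on the sphere, or in the open ball, we have $d\omega=w\,dx$ and
\begin{equation}\label{def.D}
Df=-w^{-1}\sum_{i,j}\partial_i(w\,g^{ij}\partial_jf),
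\end{equation}
where $w>0$ and the positive definite matrix $(g^{ij})$ are smooth.
On the ball $g^{ij}=\delta_{ij}-x_ix_j$.

\section{Pseudolocal operators}\label{Pseudo}

For a real $p\in\Pi_m$, $m\ge1$, with $\|p\|_\infty\le1$, we write
$$
\delta(T):=pT-Tp,\qquad\Lambda:=1+N/m.
$$
If $T$ has kernel $K(x,y)$, then $\delta^k(T)$ has kernel
$(p(x)-p(y))^kK(x,y)$. So Lemma~\ref{lem:dist}(i), \eqref{Schur} and Schur's
test show that, for admissible $\ha$,
\begin{equation}\label{comm.a}
\|\delta^k(\ha(N/n))\|\le c_k(m/n)^k .
\end{equation}
The next definition asks for the same gain, a factor $m/n$ per commutator
in degree $n$, in all degrees at once.

\begin{defn}\label{def:P}
For a bounded operator $T$, $k\ge0$ and $a\in\ZZ$, let
$$
\|T\|_{k,a}:=\sup_{m,\,p}\|\Lambda^a\delta^k(T)\Lambda^{k-a}\|,
$$
where the norm is that of the sesquilinear form on polynomials.
We call $T$ {\em pseudolocal}, and write $T\in\CP$, if all these quantities
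are finite. We call $T$ {\em triangular} if $T\Pi_n\subset\Pi_n$ for all $n$.
\end{defn}

The class $\CP$ is an algebra that is closed under adjoints, because
$\|T^*\|_{k,a}=\|T\|_{k,k-a}$ and, by the Leibniz rule,
\begin{equation}\label{Leib}
\|ST\|_{k,a}\le\sum_{i=0}^k\binom ki\|S\|_{i,a}\|T\|_{k-i,a-i}.
\end{equation}

\begin{prop}\label{prop:kernel}
Let $T,T'\in\CP$ be triangular and let $\ha$ be admissible. If $\ha$ is of
type {\rm(a)}, assume also that $TT'^*$ is a multiplication operator.
Then the kernel of $T\,\ha(N/n)\,T'^*$ is a polynomial of degree at most $2n$
in each variable, and it obeys the bounds \eqref{loc}.
\end{prop}

\begin{proof}
Put $R:=T\ha(N/n)T'^*$. Both $R$ and $R^*$ have range in $\Pi_{2n}$, so the
kernel $R(x,y)$ is a polynomial as stated. We claim that
\begin{equation}\label{comm.R}
\|\delta^k(R)\|\le c_k(m/n)^k .
\end{equation}
This is trivial if $k=0$ or $km>n/4$. Otherwise let $A:=\ha(N/n)$ for
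type (b) and $A:=\ha(N/n)-I$ for type (a). Then
$\delta^k(R)=\delta^k(TAT'^*)$, which is a sum of terms
$$
\delta^i(T)\Lambda^i\cdot\Lambda^{-i}\delta^j(A)\Lambda^{-l}
\cdot\Lambda^l\delta^l(T'^*),\qquad i+j+l=k.
$$
The outer factors are bounded. The operator $\delta^j(A)$ and its adjoint
vanish on polynomials of degree less than $n/4$. Hence, by \eqref{comm.a},
the middle factor has norm at most $c(m/n)^k$. This proves \eqref{comm.R}.

Let $m\le n$ and $\nu:=(k+2)n$. The kernel of $\delta^k(R)$ has degree at most
$\nu$ in each variable, so its value at $(x,y)$ is
$\langle\delta^k(R)K_\nu(\cdot,y),K_\nu(\cdot,x)\rangle$.
By \eqref{comm.R} and \eqref{Chris},
$$
|p(x)-p(y)|^k|R(x,y)|\le c_k\Big(\frac mn\Big)^k
\frac{n^d}{\sqrt{\W(n;x)}\sqrt{\W(n;y)}}.
$$
If $d(x,y)<2\pi/n$, we use this with $k=0$. If not, we take $m$ and $p$ from
Lemma~\ref{lem:dist}(ii).
\end{proof}

\noindent{\bf Homogeneous components.}
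An operator is {\em homogeneous of degree $l\in\ZZ$} if it maps $\CV_n$ into
$\CV_{n+l}$ for every $n$, where $\CV_n:=\{0\}$ for $n<0$.
The components of a bounded operator $T$ are
$$
T^{(l)}:=\sum_nP_{n+l}TP_n=\frac1{2\pi}\int_0^{2\pi}\alpha_t(T)e^{-ilt}\,dt,
\qquad\alpha_t(T):=e^{itN}Te^{-itN}.
$$
If $T$ is homogeneous of degree $l$, then
\begin{equation}\label{homog}
\|T\|_{0,a}\le(1+|l|)^{|a|}\|T\|.
\end{equation}
The key point is that the components of a smooth function are pseudolocal.

\begin{prop}\label{prop:comp}
If $\varphi\in C^\infty(\Omega)$, then for all $k,a,r$
$$
\|\varphi^{(l)}\|_{k,a}\le c\,(1+|l|)^{-r},\qquad l\in\ZZ .
$$
\end{prop}

We begin with the coordinate functions.

\begin{lem}\label{lem:coord}
The operators $x_i$ and $C_i:=Nx_i-x_iN$ belong to $\CP$, and
\begin{equation}\label{flow}
\alpha_t(x_i)=x_i\cos t+\sqrt{-1}\,C_i\sin t.
\end{equation}
\end{lem}

\begin{proof}
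By \eqref{three}, $x_i=x_i^{(1)}+x_i^{(-1)}$ and $C_i=x_i^{(1)}-x_i^{(-1)}$.
This gives \eqref{flow}. Since $\delta(x_i)=0$, \eqref{homog} shows that
$x_i\in\CP$.

Let $\ha$ be nonincreasing and of type (a). Then
$b(t):=t(\ha(t)-\ha(2t))$ is of type (b), and for every $J\ge0$
$$
N=N\ha(N/2^J)+\sum_{j>J}2^jb(N/2^j).
$$
Given $k$ and $m$, let $J$ be the least integer with $2^J\ge8(km+1)$.
The function $t\mapsto t\,\ha(t/2^J)$ has a Lipschitz constant independent of
$J$. So, by \eqref{three}, its contribution $E_J:=[N\ha(N/2^J),x_i]$ to $C_i$
has norm at most $c$. The operator $\delta^k(E_J)$ acts between degrees at most
$c_km$, where $\Lambda$ is bounded. Therefore
$\|\Lambda^a\delta^k(E_J)\Lambda^{k-a}\|\le c$.

For $j>J$ put $E_j:=2^j[b(N/2^j),x_i]$. As in \eqref{comm.a}, and since
$|x_i-y_i|\le d(x,y)$, we have $\|\delta^k(E_j)\|\le c(m/2^j)^k$.
Moreover, $\delta^k(E_j)$ acts between degrees in $[2^{j-2},2^{j+2}]$, where
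$\Lambda$ is comparable to $2^j/m$. The operators
$\Lambda^a\delta^k(E_j)\Lambda^{k-a}$ are thus uniformly bounded.
Their ranges of degrees have bounded overlap, so their sum is bounded as well.
\end{proof}

\noindent{\em Proof of Proposition~\ref{prop:comp}.}
For a real vector $\xi$ let $A=A(t):=\alpha_t(\xi\cdot x)$. This is a bounded
self-adjoint operator, and $e^{isA}=\alpha_t(e^{is\xi\cdot x})$.
By Lemma~\ref{lem:coord},
$\|\partial_t^jA\|_{k,a}\le c|\xi|$ for all $j,k,a$.
We use Duhamel's formula
\begin{equation}\label{Duhamel}
\partial(e^{isA})=i\int_0^se^{i\tau A}\,\partial(A)\,e^{i(s-\tau)A}\,d\tau,
\qquad\partial=\partial_t\ \text{ or }\ \partial=\delta .
\end{equation}
Below, $0\le s\le1$ and all bounds are uniform in $s$ and $t$.

Iterating \eqref{Duhamel} with $\partial=\partial_t$ gives
$\|\partial_t^je^{isA}\|\le c(1+|\xi|)^j$. Hence the component of degree $l$
of $e^{isA}$ has norm at most $c(1+|\xi|)^j(1+|l|)^{-j}$. By \eqref{homog},
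each $\|e^{isA}\|_{0,a}$ is bounded by a polynomial in $|\xi|$.

Next take $\partial=\delta$ in \eqref{Duhamel} and apply $\delta^{k-1}$ to both
sides. In each resulting term the exponentials carry at most $k-1$
commutators, and the total number of commutators is $k$. Inserting powers of
$\Lambda$ as in \eqref{Leib}, we find by induction on $k$ that each
$\|e^{isA}\|_{k,a}$ is bounded by a polynomial in $|\xi|$.
By \eqref{Duhamel} with $\partial=\partial_t$ and by \eqref{Leib}, the same is
then true of each $\|\partial_t^je^{iA}\|_{k,a}$.

Extend $\varphi$ to a compactly supported $C^\infty$ function on the ambient
space. Then $\varphi(x)=\int\Phi(\xi)e^{i\xi\cdot x}\,d\xi$ with $\Phi$ rapidly
decreasing, and so
$\sup_t\|\partial_t^r\alpha_t(\varphi)\|_{k,a}<\infty$.
It remains to integrate by parts $r$ times in the formula for $\varphi^{(l)}$.
\qed

\section{Localized polynomial kernels for smooth weights}\label{Smooth}

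\begin{thm}\label{thm:main}
Let $h\in C^\infty(\Omega)$ be positive and let $\ha$ be admissible.
Then \eqref{loc} holds for every $k>0$, with a constant $c_k$ depending only on
$k$, $d$, $\mu$, $h$ and $\ha$.
\end{thm}

We deduce this from the following structure theorem.

\begin{thm}\label{thm:B}
Let $h\in C^\infty(\Omega)$ be positive. There is an invertible operator $B$
with these properties:
\begin{enumerate}
\item[(i)] $B\CV_n=\CV_n^h$ for all $n$, so that $F(N_h)=BF(N)B^{-1}$ for
every bounded $F$;
\item[(ii)] $G:=B^*hB$ is homogeneous of degree $0$;
\item[(iii)] $B$, $B^{-1}$, $G$ and $G^{-1}$ are triangular and belong to $\CP$.
\end{enumerate}
\end{thm}

\begin{proof}
On the space of square summable sequences $(f_j)_{j\ge0}$ in
$L^2(\Omega,\omega)$ consider the Toeplitz operator $\bT$ with entries
$\bT_{jl}:=h^{(l-j)}$. For a finitely supported sequence $\mathbf f$ we have
$$
\langle\bT\mathbf f,\mathbf f\rangle
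=\frac1{2\pi}\int_0^{2\pi}\langle\alpha_t(h)f(t),f(t)\rangle\,dt,
\qquad f(t):=\sum_jf_je^{-ijt}.
$$
Hence $\min h\le\bT\le\max h$, and $\bT$ is invertible. We claim that
\begin{equation}\label{Tinv}
\|(\bT^{-1})_{jl}\|_{k,a}\le c\,(1+|j-l|)^{-r}\qquad\text{for all }k,a,r.
\end{equation}

Let $J$ multiply the $j$th term of a sequence by $j$. Then $\bT$ commutes with
$e^{it(N+J)}$, and so does $\bT^{-1}$. Therefore $(\bT^{-1})_{jl}$ is
homogeneous of degree $l-j$. By Proposition~\ref{prop:comp} the map
$t\mapsto e^{itJ}\bT e^{-itJ}$ is $C^\infty$ in the operator norm.
The same then holds for its inverse, whose Fourier coefficients are the
diagonals of $\bT^{-1}$. In view of \eqref{homog}, this proves \eqref{Tinv}
for $k=0$.

For $k\ge1$ we let $\delta$ act entrywise and iterate the identity
$\delta(\bT^{-1})=-\bT^{-1}\delta(\bT)\bT^{-1}$. It shows that
$\delta^k(\bT^{-1})$ is a finite linear combination of products
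\begin{equation}\label{chain}
\bT^{-1}\delta^{k_1}(\bT)\bT^{-1}\cdots\delta^{k_s}(\bT)\bT^{-1},
\qquad k_1+\dots+k_s=k.
\end{equation}
Multiply such a product by $\Lambda^a$ on the left and by $\Lambda^{k-a}$ on the
right. The result is a product of matrices of the forms
$\Lambda^b\bT^{-1}\Lambda^{-b}$ and
$\Lambda^b\delta^{k_i}(\bT)\Lambda^{k_i-b}$.
The entries of each of these decay faster than any power of $|j-l|$, uniformly
in $m$ and $p$, by the case $k=0$ and by Proposition~\ref{prop:comp}.
This decay is preserved under matrix multiplication, and \eqref{Tinv} follows.

Now put $X_j:=(\bT^{-1})_{j0}$ and $B:=\sum_{j\ge0}X_j$. By \eqref{Tinv},
$B\in\CP$. Since $X_j$ is homogeneous of degree $-j$, $B$ is triangular.
For $j\ge0$,
$$
(hB)^{(-j)}=\sum_{l\ge0}h^{(l-j)}X_l=(\bT\bT^{-1})_{j0},
$$
which is $I$ for $j=0$ and vanishes for $j>0$. Thus $hB$ is the identity plus
components of positive degree. It follows that $hBf\perp\Pi_{n-1}$ for
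$f\in\CV_n$, that is, $B\CV_n\subset\CV_n^h$.

Neither $B^*$ nor $hB$ has components of negative degree. So the self-adjoint
operator $G=B^*hB$ has none either. It is therefore homogeneous of degree $0$
and equal to $X_0$. In particular $G\in\CP$ and $G\ge(\max h)^{-1}$.
The inverse $G^{-1}$ commutes with $\Lambda$, and the expansion \eqref{chain}
with $G$ in place of $\bT$ gives $G^{-1}\in\CP$.

The lower bound for $G$ shows that $B$ is bounded below. Comparing dimensions,
we get $B\CV_n=\CV_n^h$. So $B$ is invertible and $B^{-1}$ is triangular.
Finally, $B^{-1}=G^{-1}B^*h$ lies in $\CP$, because $h\in\CP$ by
Proposition~\ref{prop:comp}.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:main}.}
By Theorem~\ref{thm:B},
$$
\ha(N_h/n)h^{-1}=B\,\ha(N/n)\,(BG^{-1})^*
\qquad\text{and}\qquad B(BG^{-1})^*=h^{-1}.
$$
Proposition~\ref{prop:kernel} with $T=B$ and $T'=BG^{-1}$ gives \eqref{loc}.
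\qed

\section{Necessity of smoothness}\label{Converse}

The converse is local, and a single cutoff suffices for it.

\begin{thm}\label{thm:converse}
Let $h$ be positive and H\"older continuous on $\Omega$, and let $O$ be an open
subset of the sphere or of the open ball. Let $\ha$ be admissible of
type {\rm(b)} with $\ha(t)=t^2$ on $[2/3,3/2]$. If for every $k>0$ the
estimate \eqref{loc} holds for all $n\ge1$ and $x,y\in O$, then
$h\in C^\infty(O)$.
\end{thm}

The idea is as follows. We test $\ha(N_h/n)$ against two wave packets whose
frequencies differ by a fixed vector $\gamma$. Because this operator is
triangular, the result is governed by the packet of lower degree.
As the two degrees cross, a corner appears whose size is a local Fourier
coefficient of $\nabla h$ at $\gamma$. Estimate \eqref{loc} does not allow corners.

We need two lemmas. The first is a rough comparison with the classical case.

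\begin{lem}\label{lem:rough}
Under the assumptions on $h$ in Theorem~\ref{thm:converse}, there is
$\theta\in(0,1/4]$ such that $\|\ha(N_h/n)-\ha(N/n)\|\le cn^{-\theta}$.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Let $m:=\lceil\sqrt n\,\rceil$ and let
$s_0\in(0,1)$ be a H\"older exponent of $h$. By Jackson's theorem there is
$h_0\in\Pi_m$ with $\|h-h_0\|_\infty\le cm^{-s_0}$, and $h_0\ge\frac12\min h$.
Summation by parts gives
$$
\ha(N_h/n)=\sum_{j\le2n}b_jS_j^h,\qquad|b_j|\le c/n,
$$
with coefficients $b_j$ that do not depend on $h$. We have
$S_j^h=(S_jhS_j)^{-1}S_jh$, where the inverse is taken on $\Pi_j$. Hence
$\|S_j^h-S_j^{h_0}\|\le cm^{-s_0}$.

The operators $S_j^{h_0}-S_j$ are uniformly bounded, and they vanish on
$\Pi_j$ and on $\Pi_{j+m}^\perp$. By the Cauchy--Schwarz inequality,
$$
\Big\|\sum_{j\le2n}b_j(S_j^{h_0}-S_j)f\Big\|
\le\frac cn\sum_{j\le2n}\|(S_{j+m}-S_j)f\|\le c\sqrt{m/n}\,\|f\|.
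$$
So we may take $\theta:=\min\{s_0/2,1/4\}$.
\end{proof}

We may assume that $O$ lies in a chart in which \eqref{def.D} holds.
Fix an open set $O'$ with compact closure in $O$, a number $0<\eta\le1/4$,
and a real $\chi_0\in C_c^\infty(\RR^d)$ equal to $1$ near the origin.
For $x_0\in O'$ and large $n$ put
$$
u:=n^{-\eta},\qquad\rho:=n^{-1+2\eta},\qquad
\chi(x):=\chi_0\Big(\frac{x-x_0}\rho\Big),\qquad
f_\xi(x):=\chi(x)e^{i\xi\cdot x}.
$$
Let $\langle\xi,\zeta\rangle_0:=\sum g^{ij}(x_0)\xi_i\zeta_j$, with norm
$|\xi|_0$. All estimates below are uniform in $x_0\in O'$.
The second lemma, proved in the appendix, says that $f_\xi$ has degree close
to $|\xi|_0$.

\begin{lem}\label{lem:packet}
Fix $\eps>0$ and let $n/2\le|\xi|_0\le2n$. Denote by $\tilde f_\xi$ the sum of
the terms $P_jf_\xi$ with $\big|j-|\xi|_0\big|\le\eps un$. Then
$$
\|f_\xi-\tilde f_\xi\|+\|D(f_\xi-\tilde f_\xi)\|=O(n^{-\infty}).
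$$
\end{lem}

\noindent{\em Proof of Theorem~\ref{thm:converse}.}
Write $\CC^s$ for the H\"older--Zygmund classes. It suffices to show that,
for every $s>0$,
\begin{equation}\label{boot}
h\in\CC^s_{\rm loc}(O)\quad\Longrightarrow\quad
h\in\CC^{s+\theta/2}_{\rm loc}(O),
\end{equation}
where $\theta$ is from Lemma~\ref{lem:rough}. So let $h\in\CC^s_{\rm loc}(O)$
and put
$$
\eta:=\frac\theta{2(2d+1+s)},\qquad M:=n^{-\theta}(un)^{-s},\qquad
T:=\ha(N_h/n).
$$
Choose constants $c_1,c_2>0$, with $c_1$ a power of $2$, such that
\begin{equation}\label{annulus}
c_1n/2\le|\gamma|\le2c_1n
\end{equation}
implies $c_2n\le|\gamma|_0\le n$ for all $x_0\in O'$. Put $\eps:=c_2/12$.
Let $\chi_1\in C_c^\infty(O)$ equal $1$ near the closure of $O'$.
Jackson's theorem gives a real polynomial $q$ of degree at most $\eps un$ with
\begin{equation}\label{def.q}
\|\chi_1h-q\|_\infty\le c(un)^{-s}.
\end{equation}

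Fix $\gamma$ as in \eqref{annulus}, and a vector $v$ with $|v|_0=1$ and
$\langle\gamma,v\rangle_0\ge|\gamma|_0/2$. Since $d\ge2$, there is $\zeta$ with
$\langle\zeta,\gamma\rangle_0=0$ and $|\zeta|_0^2+|\gamma|_0^2/4=n^2$.
For $|\tau|\le2u$ let
$$
\xi:=\zeta-\gamma/2+\tau nv,\qquad\xi':=\zeta+\gamma/2+\tau nv.
$$
Then $|\xi|_0$ and $|\xi'|_0$ equal $n(1+O(u))$, and
$|\xi'|_0^2-|\xi|_0^2=2\tau n\langle\gamma,v\rangle_0$. Hence
\begin{equation}\label{order}
|\xi'|_0-|\xi|_0\ge4\eps un\quad(\tau\ge u),\qquad
|\xi|_0-|\xi'|_0\ge4\eps un\quad(\tau\le-u).
\end{equation}
Since $T$ is self-adjoint in $L^2(\Omega,h\omega)$, we may define
\begin{align*}
\beta(\tau)&:=\langle Tf_\xi,hf_{\xi'}\rangle=\langle hf_\xi,Tf_{\xi'}\rangle,\\
\beta_+(\tau)&:=n^{-2}\langle Df_\xi,hf_{\xi'}\rangle,\qquad
\beta_-(\tau):=n^{-2}\langle hf_\xi,Df_{\xi'}\rangle .
\end{align*}
The functions $\beta_\pm$ are polynomials of degree at most $2$ in $\tau$.

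\smallskip
{\em Step 1: $\beta$ is smooth.}
We have
$$
\beta(\tau)=\iint L_n^h(x,y)h(x)h(y)\chi(x)\chi(y)
e^{i(\xi\cdot y-\xi'\cdot x)}\,d\omega(x)\,d\omega(y),
$$
and $\tau$ enters only through the factor $e^{i\tau nv\cdot(y-x)}$.
On compact subsets of $O$ we have $|x-y|\le c\,d(x,y)$. So \eqref{loc} gives
\begin{equation}\label{beta.k}
|\beta^{(k)}(\tau)|\le c_k\rho^d,\qquad k\ge0.
\end{equation}

{\em Step 2: $\beta$ is close to $\beta_+$ on one side and to $\beta_-$ on the other.}
Let $u\le\tau\le2u$ and put $e:=(T-n^{-2}D)\tilde f_\xi$.
Both $T$ and $D$ preserve every $\Pi_j$, so $e$ is a polynomial of degree at
most $|\xi|_0+\eps un$. On the degrees that occur in $\tilde f_\xi$ we have
$\ha(N/n)-n^{-2}D=-2\lambda N/n^2$. Lemma~\ref{lem:rough} therefore gives
$\|e\|\le cn^{-\theta}\rho^{d/2}$. By Lemma~\ref{lem:packet},
$$
\beta(\tau)-\beta_+(\tau)
=\langle e,(h-q)f_{\xi'}\rangle+\langle qe,f_{\xi'}\rangle+O(n^{-\infty}).
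$$
By \eqref{def.q}, the first term has modulus at most $cM\rho^d$.
By \eqref{order}, $qe$ is orthogonal to $\tilde f_{\xi'}$, so the second term
is $O(n^{-\infty})$. The same argument applies with $\xi$ and $\xi'$
interchanged. Thus
\begin{equation}\label{sides}
|\beta-\beta_+|\le cM\rho^d\ \text{ on }[u,2u],\qquad
|\beta-\beta_-|\le cM\rho^d\ \text{ on }[-2u,-u].
\end{equation}

{\em Step 3: the corner is small.}
Choose $k\ge3$ so large that $u^k\le M$. By \eqref{beta.k}, each of the
functions $\beta-\beta_\pm$ differs on $[-2u,2u]$ by at most $cu^k\rho^d$ from
a polynomial of degree less than $k$. The maximum of such a polynomial on
$[-2u,2u]$ is at most $c_k$ times its maximum on $[u,2u]$, or on $[-2u,-u]$.
Hence both bounds in \eqref{sides} extend to all of $[-2u,2u]$, and
$|\beta_+-\beta_-|\le cM\rho^d$ there.

On the other hand, \eqref{def.D} gives
$$
w\big(\bar f_{\xi'}Df_\xi-f_\xi D\bar f_{\xi'}\big)
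=-i\sum_{j,l}\partial_j\big(w\,g^{jl}(\xi_l+\xi_l')\chi^2e^{-i\gamma\cdot x}\big),
$$
and $\xi+\xi'=2\zeta+2\tau nv$. So $\beta_+-\beta_-$ is an affine function of
$\tau$, and its slope has modulus at most $cM\rho^d/u$. This means that
\begin{equation}\label{slope}
\Big|\int h\sum_{j,l}\partial_j\big(w\,g^{jl}v_l\,\chi^2e^{-i\gamma\cdot x}\big)\,dx\Big|
\le cn\rho^dM/u .
\end{equation}

We next freeze $wg^{jl}$ at $x_0$. This changes the integral by terms
$\int h\,\partial_j(Ae^{-i\gamma\cdot x})\,dx$, where $A$ is supported in
$\supp\chi$ and $|\partial^\alpha A|\le c_\alpha\rho^{1-|\alpha|}$.
Write $h=(h-q)+q$ there. By \eqref{def.q}, the part $h-q$ contributes at most
$cn\rho^{d+1}(un)^{-s}\le cn\rho^dM$. Bernstein's inequality gives
$|\partial^\alpha q|\le c_\alpha(un)^{|\alpha|}$ on compact subsets of $O$,
while $|\gamma|\ge cn$. So the part $q$ contributes $O(n^{-\infty})$, by repeated
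integration by parts. Thus \eqref{slope} holds with frozen coefficients.
The permitted vectors $v$ contain a uniformly well conditioned basis of
$\RR^d$, and we conclude that
\begin{equation}\label{Gabor}
\Big|\int h\,\partial_j\big(\chi^2e^{-i\gamma\cdot x}\big)\,dx\Big|
\le cn\rho^dM/u,\qquad j=1,\dots,d,
\end{equation}
for all $\gamma$ in the annulus \eqref{annulus}.

\smallskip
{\em Step 4: conclusion.}
Let $\psi$ be a Littlewood--Paley function with spectrum in
$\{1/2\le|\gamma|\le2\}$. Put $R:=c_1n$, $\psi_R(x):=R^d\psi(Rx)$ and
$F:=\partial_j(\chi_1h)$. The left side of \eqref{Gabor} is the modulus of the
Fourier transform of $\chi^2F$ at $\gamma$. Fourier inversion gives
$$
|\psi_R*(\chi^2F)(x_0)|\le cR^dn\rho^dM/u
\le cn^{1-s-\theta+\eta(2d+1+s)}=cn^{1-s-\theta/2}.
$$
Further, $F$ is a derivative of a bounded function, $\psi$ is a Schwartz
function, and $R\rho=c_1n^{2\eta}$. Hence
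$\psi_R*((1-\chi^2)F)(x_0)=O(n^{-\infty})$. Therefore
$$
|\psi_R*\nabla(\chi_1h)|\le cR^{1-s-\theta/2}\quad\text{on }O'
$$
for all large dyadic $R$. By the Littlewood--Paley description of the
H\"older--Zygmund classes, $h\in\CC^{s+\theta/2}_{\rm loc}(O')$.
As $O'$ was arbitrary, \eqref{boot} follows.
\qed

\begin{re}
On the ball, Theorems~\ref{thm:main} and~\ref{thm:converse} give a necessary and
sufficient condition for all positive H\"older functions $h$ that are
$C^\infty$ near the boundary. We have not determined which singularities of $h$
on the boundary itself are compatible with \eqref{loc}.
\end{re}

\section{Transplantation and a Szeg\H{o} formula}\label{Szego}

In this section $h\in C^\infty(\Omega)$ is positive. The spaces
$L^p(\Omega,\omega)$ and $L^p(\Omega,h\omega)$ coincide, with equivalent norms,
and we denote both by $L^p$.

\begin{thm}\label{thm:trans}
{\rm(i)} For $1<p<\infty$ the operators $B$ and $B^{-1}$ are bounded on $L^p$.
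Consequently, for every bounded sequence $F$,
$$
c^{-1}\|F(N)\|_{L^p\to L^p}\le\|F(N_h)\|_{L^p\to L^p}\le c\,\|F(N)\|_{L^p\to L^p},
$$
where $c$ does not depend on $F$.

{\rm(ii)} If $F$ is supported in $[2n/3,3n/2]$, then the same two-sided
estimate holds for the norms $L^p\to L^q$, for all $1\le p,q\le\infty$, with $c$
independent of $F$ and $n$. In particular, $\|P_n^h\|_{L^p\to L^q}$ and
$\|P_n\|_{L^p\to L^q}$ are of the same order.
\end{thm}

\begin{proof}
(i) Let $T$ be $B$ or $B^{-1}$. Take $\ha$ nonincreasing and of type (a), and put
$b(t):=\ha(t)-\ha(2t)$. Then $T=TP_0+\sum_{j\ge0}Tb(N/2^j)$.
By Proposition~\ref{prop:kernel} with $T'=I$, the kernel $k_j$ of $Tb(N/2^j)$
obeys \eqref{Schur} with $n=2^j$. For $\|g\|_\infty\le1$ the function
$y\mapsto\int k_j(x,y)g(x)\,d\omega(x)$ is a polynomial of degree at most
$2^{j+1}$ bounded by $c$. So Lemma~\ref{lem:dist}(i) gives
$$
\int_\Omega|k_j(x,y)-k_j(x,z)|\,d\omega(x)\le c2^jd(y,z).
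$$
By \eqref{Schur}, the integral over the set $\{x:d(x,y)>2d(y,z)\}$ is also at most
$c(2^jd(y,z))^{-1}$. Summing over $j$, we see that the kernel of $T$ satisfies
H\"ormander's condition. The same argument applies to $T^*$.
The measure $\omega$ is doubling with respect to $d(\cdot,\cdot)$, and $T$ is
bounded on $L^2$. By the Calder\'on--Zygmund theorem on spaces of homogeneous
type \cite[Chapter III]{CW}, $T$ is bounded on $L^p$ for $1<p<\infty$.
The estimate for $F$ now follows from Theorem~\ref{thm:B}(i).

(ii) Take $\ha$ of type (b) with $\ha=1$ on $[2/3,3/2]$, and put
$$
R_1:=B\,\ha(N/n),\qquad R_2:=\ha(N/n)B^{-1}=\ha(N/n)(BG^{-1})^*h.
$$
By Proposition~\ref{prop:kernel} and \eqref{Schur}, these operators are bounded on
every $L^p$, uniformly in $n$. Finally, $F(N_h)=R_1F(N)R_2$ and
$F(N)=R_2F(N_h)R_1$.
\end{proof}

We now turn to the orthonormal polynomials themselves. With $\varphi:=\log h$,
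the operator in \eqref{def.Z} is
$Z=\frac12\varphi^{(0)}+\sum_{l<0}\varphi^{(l)}$. It is triangular, it belongs
to $\CP$ by Proposition~\ref{prop:comp}, and $Z+Z^*=\varphi$.

\begin{thm}\label{thm:Szego}
For every $n\ge1$ there is a linear map $U_n$ of $\CV_n$ onto $\CV_n^h$,
isometric from $L^2(\Omega,\omega)$ to $L^2(\Omega,h\omega)$, such that
$$
\|U_nf-e^{-Z}f\|\le\frac cn\,\|f\|,\qquad f\in\CV_n .
$$
\end{thm}

\begin{proof}
For real $p\in\Pi_m$ we have $\|[p,Z^*](1+N)\|\le cm\|p\|_\infty$, because
$Z^*\in\CP$ and $1+N\le m\Lambda$. For $0\le s\le1$ we can write
$e^{s\varphi}=\sum_jp_j$ with $p_j\in\Pi_{2^j}$ and
$\|p_j\|_\infty\le c4^{-j}$. Hence $\|[e^{s\varphi},Z^*](1+N)\|\le c$.
The operator $(1+N)^{-1}Z(1+N)$ is bounded, and therefore so is
$(1+N)^{-1}e^{-sZ}(1+N)$. Since $Z+Z^*=\varphi$,
$$
\frac d{ds}\big(e^{-sZ^*}e^{s\varphi}e^{-sZ}\big)
=e^{-sZ^*}[e^{s\varphi},Z^*]e^{-sZ}.
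$$
Put $E:=e^{-Z}$. Integrating over $[0,1]$, we obtain $E^*hE=I+R$ with
$\|R(1+N)\|\le c$.

Let $f\in\CV_n$, so that $\|Rf\|\le c\|f\|/n$. The operator $E$ maps each $\Pi_j$
onto itself and has the bounded inverse $e^Z$. For $g\in\Pi_{n-1}$ we have
$\langle hEf,Eg\rangle=\langle Rf,g\rangle$. It follows that
$$
\|Ef-P_n^hEf\|=\|S_{n-1}^hEf\|\le c\|f\|/n.
$$
Also $\langle hEf,Ef\rangle=(1+O(1/n))\|f\|^2$. So all singular values of the map
$P_n^hE:\CV_n\to\CV_n^h$ are $1+O(1/n)$. For large $n$ we take $U_n$ to be the
isometric factor in its polar decomposition. For the finitely many remaining
$n$ any isometry will do.
\end{proof}

\section{Tight polynomial frames (needlets) in $L^2(\Omega,h\omega)$}\label{Frame}

With Theorem~\ref{thm:main} at hand, the scheme of \cite{NPW,PX} applies to
every positive $h\in C^\infty(\Omega)$. Let $\ha$ be of type (b) with
$\ha^2(t)+\ha^2(2t)=1$ on $[1/2,1]$. Put $\Phi_0(x,y):=P_0^h(x,y)$ and
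$\Phi_j:=L^h_{2^{j-1}}$ for $j\ge1$. For each $j$ choose a cubature formula for
$h\omega$ with knots $\cX_j$ and positive coefficients $\lambda_\xi$ that is exact on
$\Pi_{2^{j+1}}$. Such formulae with $\#\cX_j\le c2^{jd}$ exist by Tchakaloff's
theorem; for formulae with almost equally distributed knots see \cite{Dai}.
Define
$$
\psi_\xi(x):=\sqrt{\lambda_\xi}\,\Phi_j(x,\xi),\qquad\xi\in\cX_j,\quad j\ge0.
$$

\begin{thm}\label{thm:frame}
The functions $\psi_\xi$ form a tight frame with constant $1$ in
$L^2(\Omega,h\omega)$. Needlets whose levels differ by at least $2$ are orthogonal
in this space, and for every $k>0$
$$
|\psi_\xi(x)|\le c_k\frac{2^{jd/2}}{\sqrt{\W(2^j;x)}\,(1+2^jd(x,\xi))^k},
\qquad\xi\in\cX_j .
$$
\end{thm}

\begin{proof}
For $j\ge1$ the polynomial $\ha(N_h/2^{j-1})f$ has degree less than $2^j$, so the
cubature formula integrates the square of its modulus exactly. Hence
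$$
\sum_{\xi\in\cX_j}|\langle hf,\psi_\xi\rangle|^2
=\|\ha(N_h/2^{j-1})f\|^2_{L^2(h\omega)}.
$$
For $j=0$ the same identity holds with $P_0^hf$ on the right. Summing over $j$
gives the frame identity. The orthogonality follows from the supports of the cutoffs.

Applying the cubature formula to $K^h_{2^j}(\cdot,\xi)^2$ gives
$\lambda_\xi\le1/K^h_{2^j}(\xi,\xi)$. By the extremal property of the Christoffel
function, $K_n^h(x,x)\ge K_n(x,x)/\max h$. So \eqref{Chris} yields
$\lambda_\xi\le c2^{-jd}\W(2^j;\xi)$, and the decay follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Appendix}\label{appendix}

\noindent{\em Proof of Lemma~\ref{lem:dist}.}
On the sphere we put $x':=x$.

(i) The polynomial $p$ lifts to a polynomial on $S^d$ with the same maximum.
Its restriction to a great circle through $x'$ and $y'$ is a trigonometric
polynomial of degree at most $m$, and Bernstein's inequality applies.

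(ii) On the sphere let $e:=x$. On the ball let $e$ be a point at which a great
circle through $x'$ and $y'$ meets the equator, with $e:=x'$ if that circle
lies in the equator. In all cases $\ell(z):=\langle z',e\rangle$ is a polynomial of
degree one on $\Omega$. The angles $\phi:=\arccos\ell(x)$ and
$\phi':=\arccos\ell(y)$ satisfy $|\phi-\phi'|=d(x,y)$.
Define an algebraic polynomial $Q$ of degree less than $m$ by
$$
Q(\cos t):=q(t-\phi)+q(t+\phi),\qquad
q(t):=\Big(\frac{\sin(mt/2)}{m\sin(t/2)}\Big)^2 .
$$
Then $0\le Q\le2$ on $[-1,1]$ and $Q(\cos\phi)\ge1$. Both numbers
$\phi'\pm\phi$ are at distance at least $d(x,y)$ from $2\pi\ZZ$, so
$Q(\cos\phi')\le2\pi^2(m\,d(x,y))^{-2}\le1/2$. Take $p:=Q(\ell)/2$.
\qed

\medskip
\noindent{\em Proof of Lemma~\ref{lem:packet}.}
Call $A$ an amplitude if it is supported in $\supp\chi$ and
$|\partial^\alpha A|\le c_\alpha\rho^{-|\alpha|}$ for all $\alpha$.
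On $\supp\chi$ we have $g^{ij}(x)-g^{ij}(x_0)=O(\rho)$. Since $\eta\le1/4$,
$$
n^2\rho+n\rho^{-1}+\rho^{-2}\le3n^{2-2\eta}.
$$
So \eqref{def.D} shows that
$(D-|\xi|_0^2)(Ae^{i\xi\cdot x})=n^{2-2\eta}A_1e^{i\xi\cdot x}$, where $A_1$ is again
an amplitude. By iteration,
$$
\|(D-|\xi|_0^2)^kf_\xi\|\le c_kn^{(2-2\eta)k}.
$$
If $\big|j-|\xi|_0\big|>\eps un$ and $n$ is large, then the eigenvalue of $D$ on
$\CV_j$ satisfies $|j(j+2\lambda)-|\xi|_0^2|\ge cn^{2-\eta}$. Hence
$$
\|f_\xi-\tilde f_\xi\|\le c_kn^{-\eta k},\qquad
\|(D-|\xi|_0^2)(f_\xi-\tilde f_\xi)\|\le c_kn^{2-\eta k}
$$
for every $k\ge1$, and the lemma follows.
\qed

\begin{thebibliography}{99}

\bibitem{Ba}
G. Baxter,
A convergence equivalence related to polynomials orthogonal on the unit circle,
\textit{Trans. Amer. Math. Soc.} \textbf{99} (1961), 471--487.

\bibitem{Be}
R. Beals,
Characterization of pseudodifferential operators and applications,
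\textit{Duke Math. J.} \textbf{44} (1977), 45--57.

\bibitem{BLW}
L. Bos, N. Levenberg, and S. Waldron,
Metrics associated to multivariate polynomial inequalities,
in \textit{Advances in Constructive Approximation: Vanderbilt 2003},
Nashboro Press, 2004, 133--147.

\bibitem{BD}
G. Brown and F. Dai,
Approximation of smooth functions on compact two-point homogeneous spaces,
\textit{J. Funct. Anal.} \textbf{220} (2005), 401--423.

\bibitem{CW}
R. Coifman and G. Weiss,
\textit{Analyse harmonique non-commutative sur certains espaces homog\`enes},
Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CKP}
T. Coulhon, G. Kerkyacharian, and P. Petrushev,
Heat kernel generated frames in the setting of Dirichlet spaces,
\textit{J. Fourier Anal. Appl.} \textbf{18} (2012), 995--1066.

\bibitem{Dai}
F. Dai,
Multivariate polynomial inequalities with respect to doubling weights and
$A_\infty$ weights,
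\textit{J. Funct. Anal.} \textbf{235} (2006), 137--170.

\bibitem{DP}
F. Dai and A. Prymak,
Optimal polynomial meshes exist on any multivariate convex domain,
arXiv:2205.14111.

\bibitem{DX}
C. F. Dunkl and Y. Xu,
\textit{Orthogonal polynomials of several variables},
Cambridge Univ. Press, 2001.

\bibitem{GF}
I. Gohberg and I. Feldman,
\textit{Convolution equations and projection methods for their solution},
Amer. Math. Soc., 1974.

\bibitem{GO}
V. Guillemin and K. Okikiolu,
Szeg\H{o} theorems for Zoll operators,
\textit{Math. Res. Lett.} \textbf{3} (1996), 449--452.

\bibitem{Hu}
X. Huang,
Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling
redundancy, arXiv:2611.25844.

\bibitem{IPX}
K. Ivanov, P. Petrushev, and Y. Xu,
Sub-exponentially localized kernels and frames induced by orthogonal expansions,
\textit{Math. Z.} \textbf{264} (2010), 361--397.

\bibitem{Ja}
S. Jaffard,
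Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et
quelques applications,
\textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{7} (1990), 461--476.

\bibitem{KPX}
G. Kerkyacharian, P. Petrushev, and Y. Xu,
Gaussian bounds for the weighted heat kernels on the interval, ball, and simplex,
\textit{Constr. Approx.} \textbf{51} (2020), 73--122.

\bibitem{KL}
A. Kro\'o and D. Lubinsky,
Christoffel functions and universality in the bulk for multivariate orthogonal
polynomials,
\textit{Canad. J. Math.} \textbf{65} (2013), 600--620.

\bibitem{NPW}
F. Narcowich, P. Petrushev, and J. Ward,
Localized tight frames on spheres,
\textit{SIAM J. Math. Anal.} \textbf{38} (2006), 574--594.

\bibitem{PX}
P. Petrushev and Y. Xu,
Localized polynomial frames on the ball,
\textit{Constr. Approx.} \textbf{27} (2008), 121--148.
Statement numbers refer to the arXiv version of November 2006.

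\bibitem{Sz}
G. Szeg\H{o},
\textit{Orthogonal polynomials}, 4th edition, Amer. Math. Soc., 1975.

\bibitem{We}
A. Weinstein,
Asymptotics of eigenvalue clusters for the Laplacian plus a potential,
\textit{Duke Math. J.} \textbf{44} (1977), 883--892.

\bibitem{X21}
Y. Xu,
Approximation and localized polynomial frame on conic domains,
\textit{J. Funct. Anal.} \textbf{281} (2021), 109257.

\end{thebibliography}
\end{document}
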